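\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the families gluing formula]{A short proof of the gluing formula for families Seiberg-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Baraglia and Konno for the families Seiberg-Witten invariants of a fibrewise connected sum $M \# N$. Using conformal invariance, we replace the Seiberg-Witten equations on $M \# N$ by an equivalent equation on the disjoint union of the closed manifolds $M$ and $N$. When the neck is small, this equation is a $C^1$-small perturbation of the Seiberg-Witten equations of the summands, and the formula follows from the implicit function theorem. The argument also covers the twisted and integer-valued invariants.
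\end{abstract}

\maketitle

\section{Introduction}

Counting solutions of the Seiberg-Witten equations on the fibres of a bundle of $4$-manifolds gives invariants of the bundle \cite{liliu,rub}. One of the principal ways of computing them is the gluing formula of Baraglia and Konno \cite{bk}, which extends a $1$-parameter formula of Ruberman \cite{rub}. It evaluates the invariants of a fibrewise connected sum $M \# N$ from the ordinary invariant of $M$ and a characteristic class of the family with fibre $N$. Some of its applications to diffeomorphism groups are surveyed in \cite{kon}.

We know of two approaches to this formula. The proof in \cite{bk} extends the cylindrical end gluing theory of \cite{nic} to families, in a situation where the fibrewise obstruction spaces are non-zero. Tomlin \cite{tom1,tom2} extends Bauer's connected sum theorem \cite{bau} to families and passes from stable cohomotopy to Seiberg-Witten invariants by means of \cite{bk2}. His formula requires Spin$^c$-structures on the vertical tangent bundles, and is otherwise more general. In this paper we give a direct proof of the formula of \cite{bk} which needs only the basic theory of the equations on closed manifolds.

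We first recall the invariants. All $4$-manifolds are smooth, closed, oriented and, unless written as a disjoint union, connected. Let $E_X \to B$ be a smooth family over a closed manifold, whose transition functions preserve the orientation of the fibre $X$ and the isomorphism class of a Spin$^c$-structure $\mathfrak{s}_X$. Put
\[
d(X,\mathfrak{s}_X) = \frac{c_1(\mathfrak{s}_X)^2 - \sigma(X)}{4} - 1 - b^+(X) + b_1(X)
\]
and assume $b^+(X) > \dim B + 1$. For generic data the families moduli space $\pi : \mathcal{M} \to B$ is a closed manifold of dimension $d(X,\mathfrak{s}_X) + \dim B$. If $b_1(X) = 0$, an extension of $\mathfrak{s}_X$ to the vertical tangent bundle $T(E_X/B)$ determines a line bundle $\mathcal{L} \to \mathcal{M}$. For $\theta \in H^{\dim \mathcal{M} - 2j}(B,\mathbb{Z}_2)$ one sets
\[
FSW^{\mathbb{Z}_2}_j(E_X,\mathfrak{s}_X,\theta) = \langle c_1(\mathcal{L})^j \cup \pi^*\theta , [\mathcal{M}] \rangle \in \mathbb{Z}_2 .
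\]
For $j=0$ the line bundle is not needed, and neither are the two conditions used to define it.

Now let $E_M, E_N \to B$ be families of this kind with fibres $(M,\mathfrak{s}_M)$ and $(N,\mathfrak{s}_N)$. Given a section of each and an orientation reversing isomorphism $\phi$ between the normal bundles of the sections, we form the fibrewise connected sum $E_X$, with $X = M \# N$ and $\mathfrak{s}_X = \mathfrak{s}_M \# \mathfrak{s}_N$. We assume throughout that
\begin{equation}\label{equ:hyp}
d(M,\mathfrak{s}_M) = 2m \ge 0, \qquad b_1(N) = 0, \qquad c_1(\mathfrak{s}_N)^2 = \sigma(N),
\end{equation}
where $m$ is an integer. Let $H^+(N) \to B$ be the bundle of harmonic self-dual $2$-forms of $E_N$.

\begin{theorem}[Baraglia-Konno \cite{bk}]\label{thm:main}
Let $0 < b^+(N) \le \dim B$ and $b^+(X) > \dim B + 1$. Assume one of the following:
\begin{itemize}
\item[(i)] $m = 0$;
\item[(ii)] $b_1(M) = 0$ and $\mathfrak{s}_X$ extends to a Spin$^c$-structure on $T(E_X/B)$.
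\end{itemize}
Then for $0 \le k \le m$ and $\theta \in H^{\dim B - b^+(N) + 2k}(B,\mathbb{Z}_2)$,
\[
FSW^{\mathbb{Z}_2}_{m-k}(E_X,\mathfrak{s}_X,\theta) =
\begin{cases}
SW(M,\mathfrak{s}_M) \cdot \langle \theta \cup w_{b^+(N)}(H^+(N)), [B] \rangle, & k = 0, \\
0, & k > 0.
\end{cases}
\]
\end{theorem}

We also prove the versions for the invariants twisted by charge conjugation (Theorem \ref{thm:twisted}) and for the integer-valued invariants (Theorem \ref{thm:integer}).

The idea is as follows. Let $Y = M \sqcup N$ and let $L = d^+ \oplus D$ be the linear part of the equations. Patching with cutoff functions gives an exact sequence of spaces of sections
\[
0 \longrightarrow \Gamma(S^4) \longrightarrow \Gamma(Y) \longrightarrow \Gamma(X) \longrightarrow 0.
\]
Since $L$ is conformally invariant, a small explicit modification of $L$ on $Y$ makes this a sequence of chain maps. On $S^4$ the operator $L$ is invertible modulo gauge. Hence every solution on $X$ lifts to a solution of a modified equation on $Y$, uniquely once a gauge is fixed. The size of the neck is now just a parameter in an equation between fixed Banach spaces. The only estimate that we need on $X$ itself is the maximum principle for the spinor. There are no weighted spaces, small eigenvalues, obstruction spaces or finite dimensional approximations, and no separate arguments for injectivity and surjectivity of a gluing map.

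Several ingredients come from earlier work. The reduction to a small base and the choice of perturbations in Section \ref{sec:reduction} follow \cite{bk}. Conformal connected sums, with cutoff functions placed far inside the opposite summand, come from instanton gluing \cite{don}, \cite[Chapter 7]{dk}. Splitting a glued equation into a coupled system on the pieces is a device used by Hutchings and Taubes \cite{ht}. The term $\Gamma(S^4)$ plays the role of the anti-gluing of Hofer, Wysocki and Zehnder \cite{hwz} and of the extra component in excision arguments such as \cite{bau}. Pinching a neck with scalar curvature bounded below \cite{gl} is the standard route to the vanishing theorem for connected sums \cite{sal}. Our contribution is to combine these into an exact reformulation of the equations on $Y$.

The paper is arranged as follows. Section \ref{sec:families} lists the standard facts that we use. Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to a statement about moduli spaces. Section \ref{sec:linear} constructs the exact sequence, and Section \ref{sec:gluing} completes the proof. The two variants are treated in Section \ref{sec:variants}.

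\section{The families Seiberg-Witten invariants}\label{sec:families}

We write the equations as
\[
F_A^+ = q(\psi) + \eta, \qquad D_A \psi = 0,
\]
where $\eta$ is an imaginary self-dual $2$-form and $q$ is the usual quadratic map. We normalise so that $F_{A+a} = F_A + da$ and $D_{A+a} = D_A + a\,\cdot$ for an imaginary $1$-form $a$. Fix $p > 4$. Configurations are of class $L^p_1$ and gauge transformations of class $L^p_2$. Recall that $L^p_1$ embeds compactly in $C^0$.

Over a disc in $B$, the class $\mathfrak{s}_X$ is represented by a Spin$^c$-structure on the vertical tangent bundle. Two representatives are isomorphic, uniquely up to gauge transformations, so the moduli spaces over discs fit together to give $\mathcal{M}$ (see \cite{bar}). The line bundle $\mathcal{L}$, when defined, is associated to the circle bundle of solutions modulo $\{ e^{if} : \int_X f \, d\mathrm{vol} = 0 \}$.

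A solution over $t \in B$ is \emph{regular} if the linearisation of the equations in $(t,A,\psi)$ is surjective. We call a family $(g,\eta)$ of metrics and perturbations \emph{good} if every solution is regular and irreducible. We use the following facts \cite{mor,liliu}.
\begin{itemize}
\item[(F1)] The moduli space is compact. Every solution is gauge equivalent to a smooth one and satisfies $|\psi|^2 \le c\,(\sup |\mathrm{scal}_g| + \sup|\eta|)$, with $c$ a universal constant.
\item[(F2)] For any $g$, there is a $C^\infty$-dense set of $\eta$ for which all irreducible solutions are regular. Their gauge classes then form a manifold of dimension $d(X,\mathfrak{s}_X) + \dim B$. If $b^+(X) > \dim B$, one can choose $\eta$ so that $(g,\eta)$ is good.
\item[(F3)] If $b^+(X) > \dim B + 1$, all good data give the same invariants.
\end{itemize}
The harmonic part of $-i(F_A^+ - \eta)$ is independent of $A$ and defines a section $\omega_\eta$ of $H^+(X)$. There is a reducible solution over $t$ if and only if $\omega_\eta(t) = 0$. It is unique up to gauge if $b_1(X) = 0$.

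\section{Reduction to a base of small dimension}\label{sec:reduction}

We will deduce Theorem \ref{thm:main} from the following statement.

\begin{theorem}\label{thm:moduli}
Assume \eqref{equ:hyp} and either \textup{(i)} or \textup{(ii)}. Suppose that $b^+(M) > 0$ and $\dim B \le b^+(N)$. Then there is a section of $H^+(N)$ transverse to zero, with zeros $t_1, \dots, t_l$, and there are good data on $E_X$ for which
\[
\mathcal{M} \cong \mathcal{M}_1 \sqcup \dots \sqcup \mathcal{M}_l .
\]
Here $\mathcal{M}_i$ is the moduli space of the fibre of $E_M$ over $t_i$, for good data on that fibre. In case \textup{(ii)} the diffeomorphism identifies the line bundles $\mathcal{L}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:moduli}]
If $2k > b^+(N)$ then $\theta = 0$. Otherwise, by Thom's theorem \cite{thom}, $\theta$ is Poincar\'e dual to $f_*[B']$ for a smooth map $f : B' \to B$ from a closed manifold of dimension $b^+(N) - 2k$. Choose good data on $E_X$ and make $f$ transverse to $\pi : \mathcal{M} \to B$. At a solution over $t$, the cokernel of the fibrewise linearisation is $T_tB / \pi_* T\mathcal{M}$, so the pulled back data on $f^*E_X$ are good. Their moduli space is $B' \times_B \mathcal{M}$, whose fundamental class maps to the Poincar\'e dual of $\pi^*\theta$. Therefore
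\[
FSW^{\mathbb{Z}_2}_{m-k}(E_X,\mathfrak{s}_X,\theta) = FSW^{\mathbb{Z}_2}_{m-k}(f^*E_X,\mathfrak{s}_X,1).
\]
The hypotheses imply $b^+(M) \ge 2$ and $b^+(X) > \dim B' + 1$. By (F3) we may compute the right hand side by applying Theorem \ref{thm:moduli} over $B'$. If $k > 0$, then $l = 0$ and we get zero. If $k = 0$, we get $l \cdot SW(M,\mathfrak{s}_M)$, and modulo $2$ we have
\[
l = \langle f^* w_{b^+(N)}(H^+(N)), [B'] \rangle = \langle \theta \cup w_{b^+(N)}(H^+(N)), [B] \rangle. \qedhere
\]
\end{proof}

Until the end of Section \ref{sec:gluing} we work under the hypotheses of Theorem \ref{thm:moduli}. Give the normal bundles metrics for which $\phi$ is an isometry, and embed their closed unit disc bundles fibrewise in $E_M$ and $E_N$. Fix fibrewise metrics $g$ which are Euclidean on these discs.

\begin{lemma}\label{lem:perturb}
There is a perturbation $\eta_N$ on $E_N$ such that:
\begin{itemize}
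\item[(a)] $\omega_{\eta_N}$ is transverse to zero, with zeros $t_1, \dots, t_l$;
\item[(b)] $D_A$ is invertible for the reducible solution $(A,0)$ over each $t_i$;
\item[(c)] there are no irreducible solutions.
\end{itemize}
\end{lemma}

\begin{proof}
We obtain (a) by adding a generic section of $iH^+(N)$ to any perturbation.

The Dirac operators on the fibre over $t_i$ have index zero, and a standard argument shows that one of them is invertible. Indeed, let $A'$ minimise $\dim \ker D_{A'}$, and suppose there are non-zero $\psi \in \ker D_{A'}$ and $\psi' \in \ker D_{A'}^*$. By unique continuation they are both non-zero at some point, so $\langle a \cdot \psi, \psi' \rangle_{L^2} \neq 0$ for some $a$. For small $s$, the kernel of $D_{A'+sa}$ is isomorphic to that of a map $\ker D_{A'} \to \ker D_{A'}^*$ of the form $s \, \mathrm{pr}(a \,\cdot\,) + O(s^2)$. This map is non-zero for small $s \neq 0$, contradicting minimality. Thus $D_{A'}$ is invertible. Now add $d^+(A'-A)$, cut off near $t_i$ in the base, to $\eta_N$. This leaves $\omega_{\eta_N}$ unchanged and gives (b).

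Conditions (a) and (b) persist under small changes of $\eta_N$, so by (F2) we may also assume that all irreducible solutions are regular. Since $d(N,\mathfrak{s}_N) + \dim B = -1 - b^+(N) + \dim B < 0$, there are none.
\end{proof}

Choose a perturbation $\eta_M$ on $E_M$ which is good on each of the individual fibres over $t_1, \dots, t_l$, and let $\mathcal{M}_i$ be the resulting moduli spaces. We write $\eta = (\eta_M,\eta_N)$, a family of perturbations on $Y = M \sqcup N$.

\section{Linear gluing}\label{sec:linear}

Let $U \subset B$ be a closed disc. Trivialise the normal bundles orthogonally over $U$, compatibly with $\phi$, and extend to a trivialisation $Y \times U$ of $E_M \sqcup E_N$. Then $Y$ contains two Euclidean unit balls which are independent of $t \in U$. Identify the spinor bundles, and the bundles $\Lambda^+$, of the metrics $g_t$ in the usual way; on the balls the identification is the identity. On the balls we also identify the Spin$^c$-structure with the Euclidean spin structure. Fix a reference connection $A_0$ which is trivial there, and write $D = D_{A_0}$.

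The operators $d^+$ and $D$ depend smoothly on $t$, but are independent of $t$ on the balls. From now on $C$ denotes a constant independent of $t$ and of the parameter $\epsilon$ introduced below. Norms are taken on $Y$ unless stated otherwise.

\subsection{The conformal connected sum}

Let $r$ be the distance from the centre on each ball, and put $r = 1$ on the rest of $Y$. For $0 < \epsilon < 1/8$, let $\tau$ be the involution of $\{\epsilon^2 < r < 1\}$ which exchanges the two annuli by $y \mapsto \epsilon^2 \phi^{\pm 1}(y)/|y|^2$. It preserves orientation and satisfies $\tau^*g = (\epsilon^2/r^2)^2 g$. Identifying points by $\tau$ gives two closed conformal manifolds,
\[
X = \{ r > \epsilon^2 \}/\tau, \qquad S^4 = \{ r < 1 \}/\tau .
\]
The first is the connected sum, and as $t$ varies over $B$ it gives the family $E_X$. The second is conformally the round sphere.

Lift $\tau$ to an involution of the spinor bundles over the annuli. Use the lift to glue the Spin$^c$-structures, which gives $\mathfrak{s}_X$ on $X$ and the spin structure on $S^4$. Define an involution $T$ on sections over the annuli by $T = \tau^*$ on forms, $T = (\epsilon^2/r^2)^{3/2}\tau^*$ on $S^+$ and $T = (\epsilon^2/r^2)^{5/2}\tau^*$ on $S^-$. Then
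\begin{equation}\label{equ:weight}
|Tv|(y) = (\epsilon^2/r^2)^{\nu} \, |v|(\tau y),
\end{equation}
where the weight $\nu$ is $j$ for $j$-forms, $3/2$ for $S^+$ and $5/2$ for $S^-$. The Dirac operator is conformally covariant \cite{hit}, that is,
\begin{equation}\label{equ:conformal}
D_{u^2g}(u^{-3/2}\psi) = u^{-5/2} D_g \psi
\end{equation}
for every positive function $u$. Hence $T$ commutes with $d$, $d^+$ and $D$.

We regard sections over $X$ as sections $v$ over $\{r > \epsilon^2\}$ with $Tv = v$ on the annuli. After changing sign on one of the balls, we regard sections over $S^4$ as sections $w$ over $\{r < 1\}$ with $Tw = -w$. In this way $L = d^+ \oplus D$ acts on pairs $(a,\psi)$ over each of $Y$, $X$ and $S^4$. The sphere has $b_1 = b^+ = 0$ and no harmonic spinors, so
\begin{equation}\label{equ:sphere}
\text{on $S^4$, the map $L : L^p_1 \to L^p$ is onto, with kernel $\{(df,0) : f \in L^p_2\}$.}
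\end{equation}

\subsection{An exact sequence}

Fix a smooth function $\chi(r)$ with values in $[0,1]$, equal to $1$ for $r \le 1/4$ and to $0$ for $r \ge 1/2$. Let $\beta = \chi(\epsilon^2/r)$, which is $0$ for $r \le 2\epsilon^2$ and $1$ for $r \ge 4\epsilon^2$. Then $T\chi = \beta$. Moreover $\beta = 1$ on the support of $d\chi$, and $\chi = 1$ on the support of $d\beta$. Choose also a smooth function $\gamma(r)$ with values in $[0,1]$, equal to $0$ for $r \le \epsilon/2$ and to $1$ for $r \ge 2\epsilon$, such that $\gamma + T\gamma = 1$. Define
\[
0 \longrightarrow \Gamma(S^4) \xrightarrow{\ I\ } \Gamma(Y) \xrightarrow{\ J\ } \Gamma(X) \longrightarrow 0, \qquad Iw = \chi w, \quad Jv = \beta v + \chi Tv,
\]
where $\Gamma$ denotes $L^p_k$ sections of any of our bundles. For $\partial = d$, $d^+$, $D$ or $L$, define an operator on $Y$ by
\[
\tilde\partial = \partial + [\partial,\chi]\,T .
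\]
The added term is supported in $\{1/4 \le r \le 1/2\}$. By \eqref{equ:weight}, for a pair $x = (a,\psi)$ we have
\begin{equation}\label{equ:smallL}
|(\tilde L - L)x| \le C\epsilon^2 \|x\|_{C^0}.
\end{equation}

\begin{lemma}\label{lem:exact}
The sequence is exact, and $J(\gamma v) = v$ for $v \in \Gamma(X)$. Moreover
\[
J\tilde\partial = \partial J, \qquad \tilde\partial I = I \partial, \qquad \tilde d^+ \tilde d = 0 .
\]
\end{lemma}

\begin{proof}
If $Tv = v$, then $J(\gamma v) = (\beta\gamma + \chi(1-\gamma))v = v$. If $Tw = -w$, then $JIw = \beta\chi(w + Tw) = 0$. The map $I$ is injective because the set $\{\chi = 1\}$ covers $S^4$. Suppose $Jv = 0$. Then $v$ on $\{r < 1/4\}$ and $-Tv$ on $\{4\epsilon^2 < r < 1\}$ agree on the overlap. They define a section $w$ with $Tw = -w$ and $\chi w = v$. This proves exactness.

Since $T[\partial,\chi]T = [\partial,\beta]$, the support properties of $\chi$ and $\beta$ give
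\begin{align*}
J\tilde\partial v &= \beta\,\partial v + [\partial,\chi]Tv + \chi\,\partial Tv + [\partial,\beta]v = \partial Jv, \\
\tilde\partial Iw &= \chi\,\partial w + [\partial,\chi](w + Tw) = I\partial w, \\
\tilde d^+\tilde d f &= \big( d(Tf) \wedge d\chi + d\chi \wedge d(Tf) + f\,d\chi \wedge d\beta \big)^+ = 0. \qedhere
\end{align*}
\end{proof}

\subsection{Gauge fixing}

Let $\mathcal{A}$ be the space of imaginary $L^p_1$ $1$-forms on $Y$ which are coclosed for the metric at one chosen point of $U$. It is a closed complement to the exact forms. Our fixed Banach spaces are
\[
\mathcal{C} = \mathcal{A} \oplus L^p_1(Y,S^+), \qquad \mathcal{E} = L^p(Y, i\Lambda^+ \oplus S^-),
\]
and $L : \mathcal{C} \to \mathcal{E}$ is Fredholm for each $t \in U$.

\begin{lemma}\label{lem:slice}
For small $\epsilon$ we have $L^p_1(Y,i\Lambda^1) = \mathcal{A} \oplus \tilde d L^p_2(Y,i\mathbb{R})$.
\end{lemma}

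\begin{proof}
The function equal to $1$ on one component of $Y$ and to $1 - \chi$ on the other is annihilated by $\tilde d$. Its values at the two centres are $1$ and $0$. So the image of $\tilde d$ is unchanged if we restrict to functions $f$ vanishing at both centres. For such $f$, both $|Tf|$ and $|d\,Tf| = |T\,df|$ are at most $C\epsilon^2\|df\|_{C^0}$ on the support of $d\chi$. Hence $\|\tilde d f - df\|_{L^p_1} \le C\epsilon^2 \|f\|_{L^p_2}$. Thus $(a,f) \mapsto a + \tilde d f$ is a small perturbation of the isomorphism $(a,f) \mapsto a + df$.
\end{proof}

Define the closed subspace
\[
\mathcal{C}' = \{ x \in \mathcal{C} : \tilde L x = \gamma L Jx \}.
\]
The condition holds automatically outside the balls, so $\mathcal{C}'$ is independent of $t$.

\begin{proposition}\label{prop:lift}
For small $\epsilon$, the map $J$ is injective on $\mathcal{C}'$. Its image $J\mathcal{C}'$ is the direct sum of $L^p_1(X,S^+)$ and a closed complement to the exact $1$-forms on $X$.
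\end{proposition}

\begin{proof}
The maps $J$, $L$ and $\tilde L$ act separately on forms and spinors. It therefore suffices to show that $J$ induces a bijection from $\mathcal{C}'$ to the space of pairs $(a,\psi)$ on $X$ modulo pairs $(df,0)$. Closedness then follows from the open mapping theorem.

Let $v$ be a pair on $X$. By Lemma \ref{lem:exact}, $\gamma Lv - \tilde L(\gamma v)$ lies in the kernel of $J$. By \eqref{equ:sphere} it equals $ILw = \tilde L Iw$ for some $w$. So $x = \gamma v + Iw$ satisfies $Jx = v$ and $\tilde Lx = \gamma LJx$. By Lemma \ref{lem:slice} we can add a pair $(\tilde d f,0)$ to move $x$ into $\mathcal{C}$. This changes $Jx$ by $(dJf,0)$ and changes neither $\tilde Lx$ nor $LJx$. This proves surjectivity.

Suppose that $x \in \mathcal{C}'$ and $Jx = (df,0)$. Then $\tilde Lx = 0$, so $x - (\tilde d(\gamma f),0)$ is annihilated by both $J$ and $\tilde L$. It therefore equals $Iw$ with $Lw = 0$. By \eqref{equ:sphere}, $w = (df',0)$ for some $f'$. Thus $x = (\tilde d(\gamma f + If'),0)$, and $x = 0$ by Lemma \ref{lem:slice}.
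\end{proof}

\section{Gluing in families}\label{sec:gluing}

\subsection{The equations on the disjoint union}

Put $u = \beta + \chi\,\epsilon^2/r^2$ on $\{r > \epsilon^2\}$. Since $(\epsilon^2/r^2)\,\tau^*u = u$, the metric $g_\epsilon = u^2 g$ descends to $X$. The metrics $g_\epsilon$ and the perturbations $J\eta$ are defined over all of $B$. We will show that they satisfy Theorem \ref{thm:moduli} for small $\epsilon$.

By \eqref{equ:conformal}, a $T$-invariant positive spinor $\psi$ corresponds to the spinor $u^{-3/2}\psi$ of the metric $g_\epsilon$. Under this correspondence the quadratic term becomes $u^2 q(u^{-3/2}\psi) = u^{-1}q(\psi)$. So the Seiberg-Witten equations for $(A_0 + a,\psi)$ on $Y$ and on $X$ are the vanishing of $\mathcal{F}_0 = L + Q$ and of $\mathcal{F}^X = L + Q^X$ respectively, where
\begin{align*}
Q(a,\psi) &= (F_{A_0}^+ - \eta - q(\psi),\ a \cdot \psi), \\
Q^X(a,\psi) &= (F_{A_0}^+ - J\eta - u^{-1}q(\psi),\ a \cdot \psi).
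\end{align*}
All of these maps depend on $t \in U$. We regard $\mathcal{F}_0$ as a map $U \times \mathcal{C} \to \mathcal{E}$, and define another such map by
\[
\mathcal{F}_\epsilon(t,x) = \tilde L x + \gamma\, Q^X(Jx).
\]
Both are smooth, and equivariant for the action of $S^1$ by scalars on spinors. Lemma \ref{lem:exact} gives
\begin{equation}\label{equ:intertwine}
J\mathcal{F}_\epsilon(t,x) = \mathcal{F}^X(t,Jx).
\end{equation}

\begin{lemma}\label{lem:equivalent}
We have $\mathcal{F}_\epsilon(t,x) = 0$ if and only if $x \in \mathcal{C}'$ and $\mathcal{F}^X(t,Jx) = 0$. If the derivative of $\mathcal{F}_\epsilon$ at such a zero is onto, then $Jx$ is a regular solution.
\end{lemma}

\begin{proof}
By \eqref{equ:intertwine}, both conditions imply $Q^X(Jx) = -LJx$. In that case $\mathcal{F}_\epsilon(t,x) = \tilde Lx - \gamma LJx$, which proves the equivalence. For the last statement, differentiate \eqref{equ:intertwine} and use the surjectivity of $J$.
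\end{proof}

To account for gauge transformations outside the identity component, choose loops in $M \cap \{r = 1\}$ forming a basis of $H_1(M,\mathbb{Z})$ modulo torsion. Let $P(a) \in \mathbb{R}^{b_1(M)}$ be the vector of integrals of $a/2\pi i$ over these loops. Then $P(Ja) = P(a)$. On both $M$ and $X$, gauge transformations translate $P$ by integer vectors. Every integer vector occurs, and the translation is zero exactly for those of the form $e^f$.

Choose a closed unit cube $\Pi \subset \mathbb{R}^{b_1(M)}$, with sides parallel to the axes, whose boundary contains the periods of no solution on $M$ over any $t_i \in U$. This is possible because either each $\mathcal{M}_i$ is finite, or $b_1(M) = 0$ and $\Pi$ is a point with empty boundary. For $\epsilon \ge 0$ put
\[
Z_\epsilon = \{ (t,a,\psi) \in U \times \mathcal{C} : \mathcal{F}_\epsilon(t,a,\psi) = 0, \ P(a) \in \Pi \}.
\]

\subsection{Two estimates}

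Let $h = \min(1,\epsilon^2/r^2)$. Then $\|h\|_{L^p} \to 0$ as $\epsilon \to 0$, by dominated convergence. On the support of $\gamma$ we have $\beta = 1$ and $\epsilon^2/r^2 \le 4h$. So by \eqref{equ:weight}, for any section $v$ of weight at least $1$,
\begin{equation}\label{equ:smallJ}
|Jv - v| \le Ch\|v\|_{C^0} \quad \text{and} \quad 0 \le u - 1 \le 4h \quad \text{on the support of } \gamma .
\end{equation}
In addition, $1 - \gamma \le 4h$ and $\epsilon^2 \le h$ on all of $Y$.

\begin{lemma}\label{lem:close}
As $\epsilon \to 0$, the map $\mathcal{F}_\epsilon - \mathcal{F}_0$ and its first derivative tend to zero uniformly on bounded subsets of $U \times \mathcal{C}$.
\end{lemma}

\begin{proof}
The difference is a polynomial of degree two in $x$. By \eqref{equ:smallL} and \eqref{equ:smallJ}, its homogeneous part of degree $j$ is bounded pointwise by $Ch\|x\|^j_{C^0}$. Hence each part tends to zero in norm as a homogeneous polynomial map $\mathcal{C} \to \mathcal{E}$, and so does its derivative in $x$. Only the constant term $(\eta - \gamma J\eta, 0)$ depends on $t$, and its derivative in $t$ is also bounded by $Ch$.
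\end{proof}

\begin{lemma}\label{lem:bound}
There is an $R$ such that, for all small $\epsilon \ge 0$, every $(t,x) \in Z_\epsilon$ satisfies $\|x\|_{L^p_1} < R$.
\end{lemma}

\begin{proof}
Let $x = (a,\psi)$ and suppose $\epsilon > 0$. The set $\{r \ge \epsilon\}$ covers $X$. On its intersection with the balls, the scalar curvature of $g_\epsilon$ is
\[
6u^{-3}\Delta u = 6\epsilon^2 u^{-3}\Delta(\chi/r^2) = O(\epsilon^2),
\]
because $r^{-2}$ is harmonic on $\mathbb{R}^4 \setminus \{0\}$. Outside the balls $g_\epsilon = g$. The $g_\epsilon$-norm of $J\eta$ is bounded by \eqref{equ:smallJ}. Applying (F1) to the solution $Jx$, we find that $|J\psi| \le C$ on the support of $\gamma$.

The first component of $\mathcal{F}_\epsilon(t,x) = 0$ now gives $|\tilde d^+ a| \le C$. The map $P$ is injective on the kernel of the Fredholm operator $d^+|_{\mathcal{A}}$, since this kernel consists of closed forms representing $H^1(Y,i\mathbb{R})$. So by \eqref{equ:smallL},
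\[
\|a\|_{L^p_1} \le C\big(\|d^+a\|_{L^p} + |P(a)|\big) \le C + C\epsilon^2\|a\|_{L^p_1}.
\]
Thus $\|a\|_{L^p_1} \le C$ for small $\epsilon$. The second component gives $|\tilde D\psi| = |\gamma\, Ja \cdot J\psi| \le C$. Also $|\psi| \le |\gamma J\psi| + Ch\|\psi\|_{C^0}$ by \eqref{equ:smallJ}. Therefore
\[
\|\psi\|_{L^p_1} \le C\big(\|D\psi\|_{L^p} + \|\psi\|_{L^p}\big) \le C + C\|h\|_{L^p}\|\psi\|_{L^p_1},
\]
which bounds $\psi$ for small $\epsilon$. For $\epsilon = 0$ the same argument applies with $J$, $\gamma$, $u$ and the error terms omitted.
\end{proof}

\subsection{Completion of the proof}

Cover $B$ by finitely many discs $U$ as follows. Take pairwise disjoint discs centred at $t_1, \dots, t_l$, together with further discs containing none of these points.

If $U$ is of the second kind, then $Z_0$ is empty by Lemma \ref{lem:perturb}. Suppose $U$ is centred at $t_i$. A point of $Z_0$ consists of $t = t_i$, the unique reducible solution $(A,0)$ on $N$ in our gauge, and a solution on $M$ in our gauge with periods in the interior of $\Pi$. So $S^1$ acts freely on $Z_0$, and $Z_0/S^1 = \mathcal{M}_i$.

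The derivative of $\mathcal{F}_0$ is onto at each point of $Z_0$. To see this, note that it is block triangular. The block for $M$ is onto by the choice of $\eta_M$; restricting to $\mathcal{A}$ loses nothing, because infinitesimal gauge transformations lie in the kernel. The block for $(t,N)$ is the direct sum of $D_A$ and
\begin{equation}\label{equ:block}
(\dot t,\dot a) \mapsto d^+\dot a + \partial_{\dot t}(F_A^+ - \eta_N).
\end{equation}
The first is invertible by Lemma \ref{lem:perturb}(b). The second is invertible by Lemma \ref{lem:perturb}(a), since its harmonic part is $i$ times the derivative of $\omega_{\eta_N}$ at $t_i$.

\begin{proposition}\label{prop:deform}
For small $\epsilon > 0$, every point of $Z_\epsilon$ is a regular point of $\mathcal{F}_\epsilon$, has non-zero spinor, and lies over the interiors of $U$ and $\Pi$. Moreover $Z_\epsilon$ is $S^1$-equivariantly diffeomorphic to $Z_0$.
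\end{proposition}

\begin{proof}
Let $\mathcal{B} = U \times \{ x = (a,\psi) \in \mathcal{C} : \|x\|_{L^p_1} \le R,\ P(a) \in \Pi \}$, which contains $Z_0$ and $Z_\epsilon$. For $s \in [0,1]$ put $\mathcal{F}_{\epsilon,s} = \mathcal{F}_0 + s(\mathcal{F}_\epsilon - \mathcal{F}_0)$. This is the sum of the Fredholm operator $L$ and a term which is continuous for the $C^0$ topology on $x$. Since $L^p_1 \subset C^0$ is compact, the map $(s,z) \mapsto \mathcal{F}_{\epsilon,s}(z)$ is proper on $[0,1] \times \mathcal{B}$. In particular $\mathcal{F}_0$ is proper on $\mathcal{B}$.

We claim that for small $\epsilon$ and all $s$, every zero of $\mathcal{F}_{\epsilon,s}$ in $\mathcal{B}$ is regular, has non-zero spinor and is interior to $\mathcal{B}$. Otherwise there are counterexamples $z_n$ with $\epsilon_n \to 0$. By Lemma \ref{lem:close}, $\mathcal{F}_0(z_n) \to 0$, so a subsequence converges to a point of $Z_0$. That point has all three properties. By Lemma \ref{lem:close} again, so does $z_n$ for large $n$ in the subsequence. This contradiction proves the claim.

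By the implicit function theorem, $\{ (s,z) \in [0,1] \times \mathcal{B} : \mathcal{F}_{\epsilon,s}(z) = 0 \}$ is a compact manifold whose projection to $[0,1]$ is a submersion. The flow of an $S^1$-invariant lift of $\partial/\partial s$ carries $Z_0$ to $Z_\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Take $\epsilon$ small enough for every disc $U$ of the cover. Any solution on $X$ over $U$ can be gauge transformed to have periods in $\Pi$. By Proposition \ref{prop:lift}, a further transformation $e^f$, unique up to a constant, moves it into $J\mathcal{C}'$. By Lemma \ref{lem:equivalent} it is then $Jx$ for a unique $(t,x) \in Z_\epsilon$. Its periods are interior to $\Pi$, so any two representatives obtained in this way differ by a constant gauge transformation. Thus $J$ identifies $Z_\epsilon/S^1$ with the part of $\mathcal{M}$ over $U$.

By Lemma \ref{lem:equivalent} and Propositions \ref{prop:lift} and \ref{prop:deform}, all these solutions are regular and irreducible, so $(g_\epsilon,J\eta)$ is good. The part of $\mathcal{M}$ over $U$ is empty for a disc of the second kind, and is diffeomorphic to $Z_0/S^1 = \mathcal{M}_i$ for the disc centred at $t_i$.

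In case (ii), the given extension of $\mathfrak{s}_X$ is isomorphic over $U$ to the one we have used, because $U$ is contractible. The map induced by $J$ from $Z_\epsilon$ to the circle bundle defining $\mathcal{L}$ is equivariant, so it is a bundle isomorphism. Likewise $Z_0$ is the circle bundle defining $\mathcal{L}$ on $\mathcal{M}_i$. Proposition \ref{prop:deform} identifies the two.
\end{proof}

\section{The twisted and integer-valued formulas}\label{sec:variants}

\subsection{Twisting by charge conjugation}

Suppose now that the monodromy preserves $\mathfrak{s}_M$ and $\mathfrak{s}_N$ only up to charge conjugation, according to a common class $\rho \in H^1(B,\mathbb{Z}_2)$. Let $\mathbb{R}_\rho$ be the corresponding real line bundle. The twisted moduli space is assembled from the moduli spaces over discs using charge conjugation, and perturbations are sections of $i\Lambda^+ \otimes \mathbb{R}_\rho$.

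\begin{theorem}[\cite{bk}]\label{thm:twisted}
In this setting, case \textup{(i)} of Theorem \ref{thm:main} holds for the twisted invariant, with $H^+(N)$ replaced by $H^+(N) \otimes \mathbb{R}_\rho$.
\end{theorem}

\begin{proof}
Section \ref{sec:reduction} applies with $\omega_{\eta_N}$ a section of $H^+(N) \otimes \mathbb{R}_\rho$. As $J$ is linear, $J\eta$ is a twisted perturbation. Sections \ref{sec:linear} and \ref{sec:gluing} take place over discs, where there is no twist. Finally, $SW(M,\mathfrak{s}_M)$ is unchanged modulo $2$ by charge conjugation.
\end{proof}

\subsection{Orientations}

Return to the untwisted case. Suppose that $B$ is connected and oriented, and that the bundles $\det(H^1(M) \oplus H^+(M))$ and $\det H^+(N)$ over $B$ are oriented. These choices orient the moduli spaces, so the invariants take integer values.

\begin{theorem}[\cite{bk}]\label{thm:integer}
In this setting, Theorem \ref{thm:main} holds with integer coefficients and with the Euler class $e(H^+(N))$ in place of $w_{b^+(N)}(H^+(N))$.
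\end{theorem}

We do not fix conventions for ordering the factors of determinant lines. The formula is therefore asserted up to an overall sign depending only on these conventions, $\dim B$ and the Betti numbers.

\begin{proof}
By \cite{thom}, a non-zero multiple of $\theta$ is represented by an oriented $B'$. This suffices, since both sides of the formula are integers depending linearly on $\theta$. It remains to show that in Theorem \ref{thm:moduli} the component $\mathcal{M}_i$ occurs with the sign of the zero $t_i$ of $\omega_{\eta_N}$.

Consider a regular zero set of a map whose derivative in $x$ is a compact perturbation of $L$. It is oriented by deforming that derivative to $L$ through such perturbations, and then using the complex structure on spinors and the orientations of $U$ and $H^1 \oplus H^+$. For the Seiberg-Witten equations in any linear slice, this rule followed by division by $S^1$ gives the usual orientation, because the complements to the exact forms make up an affine space. The rule applies continuously to the maps $\mathcal{F}_{\epsilon,s}$, so $Z_0 \cong Z_\epsilon$ preserves orientation. By \eqref{equ:block}, the orientation of $Z_0/S^1$ is that of $\mathcal{M}_i$ multiplied by the sign of $t_i$, up to the overall sign above. We must check that $J$ preserves orientation.

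Let $\mathcal{E}_X = L^p(X,i\Lambda^+ \oplus S^-)$ and let $K$ be a zeroth order operator on $X$ with values in $\mathcal{E}_X$. Then $\tilde L + \gamma KJ$ maps $\mathcal{C}'$ to $\gamma\mathcal{E}_X$, where $J$ identifies it with $L + K$ on the slice $J\mathcal{C}'$. The induced map $\mathcal{C}/\mathcal{C}' \to \mathcal{E}/\gamma\mathcal{E}_X$ is independent of $K$. It is injective by the definition of $\mathcal{C}'$ and the identity $J\tilde L = LJ$. It is surjective because $\mathcal{E} = \gamma\mathcal{E}_X \oplus \ker J$, and $\ker J \subset \tilde L\mathcal{C}$ by \eqref{equ:sphere} and Lemmas \ref{lem:exact} and \ref{lem:slice}. So the determinant lines of the two operators are identified, continuously in $K$. Scaling the derivative of $Q^X$ to zero, we need only compare orientations at $K = 0$.

On spinors the identification is complex linear. For forms, choose a space $H$ of closed imaginary $2$-forms on $Y$ which vanish on the balls and represent $iH^+(M) \oplus iH^+(N)$. These are also closed forms on $X$, and represent $i$ times a maximal positive subspace of $H^2(X,\mathbb{R})$. For $d^+$ in a slice on either $Y$ or $X$, the map $P$ identifies the kernel with $\mathbb{R}^{b_1(M)}$, and taking self-dual parts identifies $H$ with the cokernel. These identifications induce the given orientations. By \eqref{equ:smallL} they remain isomorphisms along the segment from $d^+$ to $\tilde d^+$ on $Y$, when $\epsilon$ is small. Since $J$ preserves periods and fixes sections which vanish on the balls, the orientations agree.
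\end{proof}

\end{document}
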